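# Estimation and Inference for Large Approximate Dynamic Factor Models with Arbitrary Patterns of Missing Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the EM algorithm with the Kalman smoother when the panel has an arbitrary deterministic pattern of missing entries. No series and no date has to be complete, and most pairs of series may never be observed together. Estimability is governed by the spectral gap of one explicit matrix. For generic loadings, this is the gap of the graph of observed entries. We prove that: (i) if the gap is zero, the model is not identified; (ii) if it is not too small, a convex program consistently estimates the number of factors, the loadings, the factors and the missing common components, even in polynomially sparse panels; (iii) if the panel is also not too sparse, the EM algorithm started from this solution is equivalent to the oracle regressions on the observed entries, uniformly over series and dates. The estimated common component is then asymptotically normal at observed and missing entries alike. The idiosyncratic components may be non-Gaussian, heteroskedastic, and serially and cross-sectionally correlated.

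*Keywords:* Approximate Dynamic Factor Model; EM Algorithm; Kalman Smoother; Missing Data; Matrix Completion.

## 1 Introduction

Consider the factor model

$$x_{it}=\chi_{it}+\xi_{it},\qquad \chi_{it}=\lambda_i'F_t,\qquad i=1,\dots,n,\quad t=1,\dots,T, \tag{1}$$

with $r$ autocorrelated factors $F_t$ and weakly dependent idiosyncratic components $\xi_{it}$. We observe $x_{it}$ only for $(i,t)$ in a set $\mathcal O$.

Incomplete data are a main reason for estimating (1) with the EM algorithm and the Kalman smoother. Series start and end at different dates, are sampled at different frequencies, and are released with different delays. The algorithm of Bańbura and Modugno (2014) runs on any such panel and is a standard nowcasting tool. Yet the asymptotic theory of Doz, Giannone and Reichlin (2012) and Barigozzi and Luciani (2019) concerns complete panels, where principal components have the same rates. That theory does not say for which sets $\mathcal O$ the algorithm can work, how to start it, or how to conduct inference.

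We make three contributions.

First, we find the quantity that governs the problem. It is a spectral gap $g(\Lambda)$ that depends on the pattern and the loadings. If it vanishes, the missing common components are not identified. For generic loadings, it is asymptotically the gap of the bipartite graph whose edges are the observed entries.

Second, we show that one semidefinite program is consistent for every pattern whose gap exceeds a small negative power of the minimal number of observations per series and per date. This number can be as low as $(n+T)^\alpha$, for any $\alpha>0$.

Third, in panels that are not too sparse, we show that the EM iterates started from this solution converge geometrically to a small neighborhood of two infeasible estimators. These are the OLS loadings given the factors and the WLS factors given the loadings. Up to small factors, the distance is $1/\min(n,T)$ for every series and date. To first order, the only cost of missing data is therefore the loss of the missing entries themselves.

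Section 2 reviews the literature and Section 3 defines the estimator. Section 4 gives the assumptions and the identification results. Sections 5 and 6 contain the asymptotic theory, and Section 7 concludes. Proofs are in the Appendix.

## 2 Related literature

The EM algorithm for state-space models with missing data goes back to Shumway and Stoffer (1982). Barigozzi (2023) surveys the likelihood theory for large factor models, and Barigozzi and Trapin (2025) study consistency for a matrix-valued version. We know of no distribution theory for this algorithm under general patterns.

For static estimators, distribution theory exists for particular classes of patterns. Jin, Miao and Su (2021) assume random missingness. Bai and Ng (2021), Cahan, Bai and Ng (2023), and Yan and Wainwright (2024) use a block of complete series. Xiong and Pelger (2023) require every pair of series to overlap. Su and Wang (2025) treat least squares under heterogeneous random, block, staggered, mixed-frequency and ragged-edge patterns.

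In deterministic matrix completion, Bhojanapalli and Jain (2014) need the second singular value of the sampling graph to be a small fraction of the first. We need it only to be smaller than the first, by a margin that may vanish. Chen, Xi and Yu (2024) allow arbitrary patterns for additive and rank-one matrices. Chatterjee (2020) shows that, for worst-case low-rank matrices, a missing block of positive size prevents stable recovery. We avoid this obstruction because our factors are random and are active at all dates.

The matrix $L$ that defines our gap is not new. It is the alignment matrix of Zhang and Zha (2004), it appears in the affine rigidity theory of Gortler, Gotsman, Liu and Thurston (2013), and it is the aggregated projection matrix of Lei and Ross (2023). The last paper is the closest to ours on identification; see also Bishop and Yu (2014) and Vinci (2024). Those factor and completion methods estimate each block of the panel separately and then join the blocks, so they need each pattern to be replicated. Here each date may have its own pattern, and no summand of $L$ can be estimated by itself. We use $L$ only in the proof, as a dual certificate in the manner of the stress matrices of Connelly (1982). The convex program is related to minimum trace factor analysis (Shapiro, 1982).

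### Notation

Let $o_{it}=\mathbb I((i,t)\in\mathcal O)$, $T_i=\sum_t o_{it}$ and $n_t=\sum_i o_{it}$. Set

$$d=\min\{\min_iT_i,\ \min_tn_t\},\qquad m=\min(n,T),\qquad N=n+T,$$

and $D=\operatorname{diag}(T_i)$, $O_t=\operatorname{diag}(o_{1t},\dots,o_{nt})$. With $\Lambda=(\lambda_1\cdots\lambda_n)'$, put $\Lambda_t=O_t\Lambda$. The vectors $x_t$ and $\xi_t$ have zeros at missing entries. The *observation graph* joins series $i$ to date $t$ when $o_{it}=1$.

The symbols $\|\cdot\|$, $\|\cdot\|_F$, $\langle\cdot,\cdot\rangle$ and $\circ$ denote the spectral norm, the Frobenius norm, the trace inner product and the entrywise product. We write $\operatorname{rms}$ for the root mean square over series or over dates. For an $n\times T$ array $\Delta$, let

$$\mathcal E(\Delta)=|\mathcal O|^{-2}\sum_{i=1}^n\sum_{t=1}^TT_i\,n_t\,\Delta_{it}^2 .$$

This is an average over all entries, including the missing ones.

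With $\gamma$ as in Assumption 3, we write $X\prec Y$, or $X=O_\prec(Y)$, if there is an absolute constant $C$ such that, for all $\varepsilon,q>0$ and all large $N$,

$$\mathrm P(\|X\|>N^{\varepsilon}\gamma^{-C}Y)\le N^{-q},$$

uniformly in any indices involved. An event has *overwhelming probability* if it fails with probability $O(N^{-q})$ for every $q$.

## 3 Estimation via the EM algorithm

### 3.1 Initial estimator

Let $\eta=d^{-1/3}$, and let $\widehat G$ solve the convex program

$$\min_{G\succeq0}\ \sum_{t=1}^T\Big\{\frac1{n_t}\|x_tx_t'-O_tGO_t\|_F^2+\eta\operatorname{tr}(O_tG)\Big\}. \tag{2}$$

Let $\widehat r$ be the number of eigenvalues of $|\mathcal O|^{-1}D^{1/2}\widehat GD^{1/2}$ that exceed $d^{-1/24}$. Choose the $n\times\widehat r$ matrix $\widetilde\Lambda$ so that $D^{1/2}\widetilde\Lambda\widetilde\Lambda'D^{1/2}$ is a best rank-$\widehat r$ approximation of $D^{1/2}\widehat GD^{1/2}$. With $\tau=d^{-1/18}$ and $\widetilde\Lambda_t=O_t\widetilde\Lambda$, set

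$$\widetilde F_t=(\widetilde\Lambda_t'\widetilde\Lambda_t+\tau n_tI)^{-1}\widetilde\Lambda_t'x_t,\qquad \widetilde\chi_{it}=\widetilde\lambda_i'\widetilde F_t .$$

The starting values $\lambda_i^{(0)}$ and $\sigma_i^{2(0)}$ are the coefficient and the mean squared residual of the regression of the observed $x_{it}$ on $\widetilde F_t$. We take $A^{(0)}=0$ and $\Gamma^{v(0)}=I$.

### 3.2 E-step and M-step

The working model is Gaussian. It has $F_0=0$, $F_t=AF_{t-1}+v_t$ with $v_t\sim\mathcal N(0,\Gamma^v)$, and independent $\xi_{it}\sim\mathcal N(0,\sigma_i^2)$. None of this needs to be true.

Let $\mathbb E^{(k)}$ denote expectation given the observed data in the working model, at the $k$th parameter value. The Kalman smoother gives $F^{(k)}_{t|T}=\mathbb E^{(k)}[F_t]$ and the required second moments. The M-step is

$$\begin{aligned}
\lambda_i^{(k+1)}&=\Big(\sum_to_{it}\mathbb E^{(k)}[F_tF_t']\Big)^{-1}\sum_to_{it}F^{(k)}_{t|T}x_{it},\\
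\sigma_i^{2(k+1)}&=(1-\omega_i)\sigma_i^{2(k)}+\frac{\omega_i}{T_i}\sum_to_{it}\mathbb E^{(k)}\big[(x_{it}-\lambda_i^{(k+1)\prime}F_t)^2\big],\\
A^{(k+1)}&=\Big(\sum_t\mathbb E^{(k)}[F_tF_{t-1}']\Big)\Big(\sum_t\mathbb E^{(k)}[F_{t-1}F_{t-1}']\Big)^{-1},\\
\Gamma^{v(k+1)}&=\frac1T\sum_t\mathbb E^{(k)}\big[(F_t-A^{(k+1)}F_{t-1})(F_t-A^{(k+1)}F_{t-1})'\big].
\end{aligned}$$

The choice $\omega_i=T_i/T$ is that of Bańbura and Modugno (2014). We also allow $\omega_i=1$. No parameter is truncated or constrained. The estimated common component is $\widehat\chi_{it}^{(k)}=\lambda_i^{(k)\prime}F^{(k)}_{t|T}$.

## 4 The model and the observation pattern

### 4.1 Main assumptions

The constants $r$, $\alpha>0$ and $K,K_2,K_3,\ldots\ge1$ do not depend on $n$ or $T$.

**Assumption 1 (loadings and factors).**

(a) The loadings are deterministic and $\|\lambda_i\|\le K$.

(b) There is a matrix $\Gamma_1$ with $I-\Gamma_1\Gamma_1'\succeq K^{-1}I$ such that, for all $t$,
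$$\|\mathbb E[F_tF_t']-I\|+\|\mathbb E[F_tF_{t-1}']-\Gamma_1\|\le Kd^{-1/2}.$$

Part (b) covers normalized stationary factors and small departures from stationarity.

**Assumption 2 (dependence).** The arrays $\{F_{jt}\}$ and $\{\xi_{it}\}$ have mean zero and are independent of each other. Each of them, written as $\{Z_a\}$, satisfies

$$\sup_{a_1}\sum_{a_2,\dots,a_q}|\operatorname{cum}(Z_{a_1},\dots,Z_{a_q})|\le K_q\qquad\text{for all }q\ge2 .$$

The covariance matrix of the whole array $\{\xi_{it}\}$ is at least $K^{-1}I$.

The cumulant condition holds for linear transformations of independent variables with bounded moments of every order, when the coefficient matrix has bounded absolute row and column sums. We put $\sigma_i^2=T_i^{-1}\sum_to_{it}\mathbb E[\xi_{it}^2]\in[K^{-1},K_2]$.

When every $\Lambda_t$ has rank $r$, define

$$\Pi_t=\Lambda_t(\Lambda_t'\Lambda_t)^{-1}\Lambda_t',\qquad L=\sum_t(O_t-\Pi_t),\qquad g(\Lambda)=\min_{v\ne0,\ \Lambda'Dv=0}\frac{v'Lv}{v'Dv}.$$

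Then $L\succeq0$, $L\Lambda=0$, and

$$v'Lv=\sum_t\min_{\beta}\sum_io_{it}(v_i-\lambda_i'\beta)^2 .$$

So $g(\Lambda)>0$ says that a vector which is a combination of the loadings at each date separately is a single combination of them.

**Assumption 3 (pattern).** The set $\mathcal O$ is deterministic and $d\ge N^\alpha$. For some $\gamma\in[d^{-c_0},1/2]$:

(a) $\Lambda_t'\Lambda_t\succeq\gamma n_tI$ for all $t$;

(b) $g(\Lambda)\ge\gamma$.

Here $c_0>0$ is a sufficiently small absolute constant. The pattern may depend on the loadings in any way, and the estimator does not use $\gamma$. The last assumption is needed only for the EM iterates.

**Assumption 4 (density).** For all $i$ and $t$, $T_i\ge\gamma T$ and $n_t\ge\gamma n$.

### 4.2 Identification conditions

We first show that a positive gap cannot be dispensed with.

**Proposition 1 (Necessity).** *Let Assumptions 1 and 2 hold, let $d\ge16K^2$, and let every $\Lambda_t$ have rank $r$.*

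*(a) There is a second model with the same idiosyncratic components, satisfying Assumptions 1 and 2 with $2K$ and $2^qK_q$ in place of $K$ and $K_q$, whose common component $\chi^*$ obeys*

$$\frac1{|\mathcal O|}\sum_{(i,t)\in\mathcal O}\mathbb E(\chi^*_{it}-\chi_{it})^2\le4\,g(\Lambda)\,\mathbb E\,\mathcal E(\chi^*-\chi),\qquad \mathbb E\,\mathcal E(\chi^*-\chi)>0 .$$

*In particular, if $g(\Lambda)=0$, the two models generate the same data and have different common components.*

*(b) Suppose the observation graph is disconnected and the $F_t$ are i.i.d. $\mathcal N(0,I)$. For each connected component there is a second model, with the same law of the factors and the same data, in which $\chi_{it}$ changes sign whenever exactly one of $i$ and $t$ lies in that component.*

For generic loadings the gap depends only on the pattern. Let $1=s_1\ge s_2\ge\cdots$ be the singular values of the matrix with entries $o_{it}/\sqrt{T_in_t}$. The graph is connected if and only if $s_2<1$.

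**Proposition 2 (Generic loadings).** *Let the $\lambda_i$ be i.i.d., with $\|\lambda_i\|\le K$ and $\mathbb E[\lambda_i\lambda_i']\succeq K^{-1}I$, and let $d\ge N^\alpha$. For each $q$ there is a constant $C$ such that, for large $N$ and with probability at least $1-N^{-q}$, we have $\Lambda_t'\Lambda_t\succeq n_tI/(2K)$ for all $t$ and*

$$|g(\Lambda)-(1-s_2^2)|\le C\sqrt{\log N/d}.$$

**Remark 1.** Split the series and the dates into fixed numbers of groups with positive limiting shares. Let each block be fully observed or fully missing, with at least one observed block per group, and let the loadings be generic. If the finite graph of observed blocks is connected, Assumptions 3 and 4 hold with a constant $\gamma$. If it is not, Proposition 1(b) gives two models at which no estimator can be simultaneously consistent. For such designs the characterization is exact.

**Remark 2.** Let $n=T$, and observe series $i$ at the $pT$ consecutive dates starting from $i$, modulo $T$, with $p<1/2$. No series or date is complete, no two dates have the same pattern, and a share close to $1-2p$ of the pairs of series never overlap. Nevertheless $s_2\to\sin(\pi p)/(\pi p)<1$, so all our results apply for generic loadings and every fixed $p>0$.

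## 5 Asymptotic properties

### 5.1 Consistency under basic assumptions

**Proposition 3 (Initial estimator).** *Under Assumptions 1–3, $\widehat r=r$ with overwhelming probability, and there is an orthogonal matrix $R$ such that*

$$\frac1{|\mathcal O|}\sum_iT_i\|R'\widetilde\lambda_i-\lambda_i\|^2\prec d^{-1/6},\qquad \frac1{|\mathcal O|}\sum_tn_t\|R'\widetilde F_t-F_t\|^2\prec d^{-1/9}.$$

*Consequently $\mathcal E(\widetilde\chi-\chi)\prec d^{-1/9}$.*

The exponents are not optimized. The result needs only $N^\alpha$ observations per series and per date, and it allows each pair of series to be observed together at most once.

### 5.2 Uniform equivalence with the oracle estimators

Let

$$w_i=\sigma_i^{-2},\qquad H_i=\sum_to_{it}F_tF_t',\qquad J_t=\sum_io_{it}w_i\lambda_i\lambda_i',$$

and define

$$a_i=H_i^{-1}\sum_to_{it}F_t\xi_{it},\qquad b_t=J_t^{-1}\sum_io_{it}w_i\lambda_i\xi_{it},\qquad c_i=\frac1{T_i}\sum_to_{it}\xi_{it}^2-\sigma_i^2 .$$

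Thus $\lambda_i+a_i$ is the OLS estimator given the factors, and $F_t+b_t$ is the WLS estimator given the loadings and the variances.

**Proposition 4 (EM algorithm).** *Under Assumptions 1–4, with overwhelming probability all EM iterates are well defined. There are a constant $C_1=C_1(K,K_2)$ and invertible matrices $R_k$ such that, simultaneously for all $k\ge C_1\gamma^{-1}\log N$:*

*(a) the loadings, factors and variances satisfy*
$$\max_i\|R_k'\lambda_i^{(k)}-\lambda_i-a_i\|+\max_t\|R_k^{-1}F^{(k)}_{t|T}-F_t-b_t\|+\max_i|\sigma_i^{2(k)}-\sigma_i^2-c_i|\prec m^{-1};$$

*(b) the VAR parameters satisfy*
$$\|R_k^{-1}A^{(k)}R_k-\Gamma_1\|+\|R_k^{-1}\Gamma^{v(k)}R_k^{-1\prime}-(I-\Gamma_1\Gamma_1')\|\prec m^{-1/2};$$

*(c) over all entries, observed or not,*
$$\max_{i,t}\big|\widehat\chi^{(k)}_{it}-\chi_{it}-\lambda_i'b_t-F_t'a_i\big|\prec m^{-1}.$$

The proof shows that the gap also controls the speed of the algorithm. Each iteration contracts the error by a factor $1-c\gamma$, for a constant $c>0$.

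## 6 Efficiency and inference

Fix any $k$ as in Proposition 4 and denote the resulting estimates by hats.

**Corollary 1 (Common component).** *Let Assumptions 1–4 hold. Take any sequence of entries $(i,t)$, observed or not, with $\|\lambda_i\|\ge K^{-1}$ and $\|F_t\|^{-1}=O_p(1)$. Let $V_{it}$ be the variance of $\lambda_i'b_t+F_t'a_i$ conditional on the factors. Then*

$$V_{it}^{-1/2}(\widehat\chi_{it}-\chi_{it})\xrightarrow{d}\mathcal N(0,1).$$

*If the $\xi_{it}$ are uncorrelated, with variances $\sigma_i^2$, then $V_{it}$ can be replaced by*

$$\widehat V_{it}=\widehat\lambda_i'\Big(\sum_jo_{jt}\frac{\widehat\lambda_j\widehat\lambda_j'}{\widehat\sigma_j^2}\Big)^{-1}\widehat\lambda_i+\widehat\sigma_i^2\,\widehat F_t'\Big(\sum_so_{is}\widehat F_s\widehat F_s'\Big)^{-1}\widehat F_t .$$

If the $\xi_{it}$ are also Gaussian, $J_t^{-1}$ and $\sigma_i^2H_i^{-1}$ are the Cramér–Rao bounds for $F_t$ and $\lambda_i$ when everything else is known. The EM estimator of the common component attains the corresponding oracle variance under every pattern covered by our assumptions.

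The most recent dates of a panel often contain very few observations, or none. The next result covers this case.

**Corollary 2 (Nowcasts).** *Let Assumptions 1–4 hold, and let Assumption 2 extend to dates $T+1,\dots,T+h$, with $h$ fixed and at most $K$ observations at each new date. Continue the Kalman filter over these dates with the estimated parameters. The resulting prediction of each $\chi_{i,T+h}$ is within $O_\prec(m^{-1/2})$ of the prediction from the filter that starts at the true $F_T$ and uses $\Lambda$, $\sigma_i^2$, $\Gamma_1$ and $I-\Gamma_1\Gamma_1'$.*

If the data follow a Gaussian VAR(1) factor model with Gaussian white idiosyncratic noise, the second prediction is the conditional mean given the data, the parameters and $F_T$.

## 7 Concluding remarks

The EM algorithm, started from a convex program, delivers oracle inference under a connectivity condition on the pattern. Without connectivity the model is not identified.

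Several questions remain open. We do not treat gaps that are positive but below $d^{-c_0}$. In panels too sparse for Assumption 4, we prove consistency but not normality. We describe the EM iterates and do not claim that their limit is the global maximizer of the quasi-likelihood. Finally, we do not cover temporally aggregated flow variables, or patterns that depend on the realized factors or idiosyncratic components.

## Appendix A. Proofs of the main results

We use the matrices

$$W_{ij}=\sum_t\frac{o_{it}o_{jt}}{n_t},\qquad S=\sum_t\frac{x_tx_t'}{n_t},\qquad \Xi_{it}=\frac{o_{it}\xi_{it}}{\sqrt{T_in_t}} .$$

The $i$th row of $W$ sums to $T_i$. Each bound below loses only a fixed power of $\gamma$. Since $c_0$ is small, a quantity that is $O_\prec(d^{-c})$, for one of the finitely many exponents $c>0$ below, is negligible relative to the powers of $\gamma$ that occur.

### A.1 Proof of Proposition 1

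For (a), let $v$ attain $g(\Lambda)$, with $v'Dv=1$. Let $\beta_t$ minimize $\sum_io_{it}(v_i-\lambda_i'\beta)^2$. For a unit vector $e$ and a small $\varepsilon>0$, put

$$\lambda_i^*=\lambda_i+\varepsilon v_ie,\qquad F_t^*=(I+\varepsilon\beta_te')^{-1}F_t .$$

For small enough $\varepsilon$, the stated assumptions hold and $\mathbb E(e'F_t^*)^2\in[1/2,2]$. For all $i$ and $t$,

$$\chi^*_{it}-\chi_{it}=\varepsilon(v_i-\lambda_i'\beta_t)\,e'F_t^* .$$

The left side of the claimed inequality is therefore at most $2\varepsilon^2g(\Lambda)/|\mathcal O|$. Since $\Lambda'Dv=0$, we have $\sum_iT_i(v_i-\lambda_i'\beta_t)^2\ge1$ for each $t$. Hence $\mathbb E\,\mathcal E(\chi^*-\chi)\ge\varepsilon^2/(2|\mathcal O|)$.

For (b), change the sign of $\lambda_i$ and $F_t$ for all series and dates in the component. ∎

### A.2 Proof of Proposition 2

The matrix $L$ does not change when $\Lambda$ is multiplied on the right by an invertible matrix. We may therefore assume $\mathbb E[\lambda_i\lambda_i']=I$, with bounded $\lambda_i$. Let $\epsilon=C\sqrt{\log N/d}$.

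Hoeffding's inequality and a union bound give $\|n_t^{-1}\Lambda_t'\Lambda_t-I\|\le\epsilon$ for all $t$. This proves the first claim. It also shows that $\sum_t\Pi_t$ lies between $(1\pm2\epsilon)\sum_tn_t^{-1}\Lambda_t\Lambda_t'$.

Let $\zeta_i=(o_{it}/\sqrt{T_in_t})_{t\le T}$, and let $U$ have columns $\zeta_i\otimes\lambda_i$. Then

$$U'U=D^{-1/2}\Big(\sum_tn_t^{-1}\Lambda_t\Lambda_t'\Big)D^{-1/2},\qquad UU'=\sum_i\zeta_i\zeta_i'\otimes\lambda_i\lambda_i' .$$

The second sum has independent positive semidefinite terms of norm $O(1/d)$. Its mean is $(\sum_i\zeta_i\zeta_i')\otimes I_r$, which has norm $1$ and $(r+1)$th eigenvalue $s_2^2$. The variance parameter of the sum is thus $O(1/d)$. By the matrix Bernstein inequality (Tropp, 2012, Theorem 1.4), the sum is within $\epsilon$ of its mean with the required probability.

Finally, $1-g(\Lambda)$ is the $(r+1)$th largest eigenvalue of $D^{-1/2}\sum_t\Pi_tD^{-1/2}$. Weyl's inequality completes the proof. ∎

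### A.3 Proof of Proposition 3

Put $G_0=\Lambda\Lambda'$, $\Delta=\widehat G-G_0$ and $Z=S-W\circ G_0$. By Lemma B.1(iv),

$$\nu:=\|D^{-1/2}ZD^{-1/2}\|\prec d^{-1/2},$$

so $\nu\le\eta/4$ with overwhelming probability.

*Step 1: basic inequality.* Up to a constant, the objective in (2) is

$$\sum_{ij}W_{ij}(G-G_0)_{ij}^2-2\langle Z,G\rangle+\eta\operatorname{tr}(DG).$$

Comparing $\widehat G$ with $G_0$, and using that both are positive semidefinite,

$$\sum_{ij}W_{ij}\Delta_{ij}^2+\eta\operatorname{tr}(D\Delta)\le2\nu\{\operatorname{tr}(D\widehat G)+\operatorname{tr}(DG_0)\}.$$

Since $\operatorname{tr}(DG_0)\le K^2|\mathcal O|$, it follows that

$$\operatorname{tr}(D\widehat G)\le3K^2|\mathcal O|,\qquad \operatorname{tr}(D\Delta)\le8K^2\frac\nu\eta|\mathcal O|,\qquad \sum_{ij}W_{ij}\Delta_{ij}^2\le3K^2\eta|\mathcal O|. \tag{3}$$

The entries of $W$ sum to $|\mathcal O|$. So the last bound gives $\sum_{ij}W_{ij}|\Delta_{ij}|\prec d^{-1/6}|\mathcal O|$.

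*Step 2: the certificate.* Assumption 3(a) gives $|\sum_t(\Pi_t)_{ij}|\le K^2\gamma^{-1}W_{ij}$. Since $LG_0=0$,

$$\langle L,\widehat G\rangle=\langle L,\Delta\rangle\le\operatorname{tr}(D\Delta)+K^2\gamma^{-1}\sum_{ij}W_{ij}|\Delta_{ij}|\prec d^{-1/6}|\mathcal O| .$$

Write $\widehat G=YY'$ and $Y=\Lambda B+Y_\perp$, with $\Lambda'DY_\perp=0$. Let $\delta=d^{-1/12}$. By Assumption 3(b),

$$\|D^{1/2}Y_\perp\|_F^2\le\gamma^{-1}\langle L,\widehat G\rangle\prec\delta^2|\mathcal O|.$$

*Step 3: the component in the loading space.* Let $Q=BB'-I$ and $U=\Lambda BY_\perp'+Y_\perp Y'$, so that $\Delta=\Lambda Q\Lambda'+U$. By (3), both $\|D^{1/2}Y\|_F^2$ and $\|D^{1/2}\Lambda B\|_F^2$ are at most $3K^2|\mathcal O|$. The Cauchy–Schwarz inequality then gives

$$\sum_{ij}W_{ij}|U_{ij}|+\|D^{1/2}UD^{1/2}\|_F\prec\delta|\mathcal O| .$$

Hence $\sum_{ij}W_{ij}|\lambda_i'Q\lambda_j|\prec\delta|\mathcal O|$. On the other hand, by Assumption 3(a),

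$$\gamma^2|\mathcal O|\,\|Q\|_F^2\le\sum_t\frac{\|\Lambda_tQ\Lambda_t'\|_F^2}{n_t}=\sum_{ij}W_{ij}(\lambda_i'Q\lambda_j)^2\le K^2\|Q\|_F\sum_{ij}W_{ij}|\lambda_i'Q\lambda_j| .$$

Thus $\|Q\|_F\prec\delta$, and $\|D^{1/2}\Delta D^{1/2}\|_F\prec\delta|\mathcal O|$.

*Step 4: loadings.* We have $\Lambda'D\Lambda=\sum_t\Lambda_t'\Lambda_t\succeq\gamma|\mathcal O|I$. Weyl's inequality gives $\widehat r=r$. Passing to the best rank-$r$ approximation at most doubles the Frobenius error. For $n\times r$ matrices $X_1,X_2$, Lemma 5.4 of Tu et al. (2016) states that

$$\min_{R'R=I}\|X_1R-X_2\|_F^2\le\frac{\|X_1X_1'-X_2X_2'\|_F^2}{2(\sqrt2-1)\,\sigma_r^2(X_2)},$$

where $\sigma_r$ is the $r$th singular value. Applied to $D^{1/2}\widetilde\Lambda$ and $D^{1/2}\Lambda$, it gives the first bound. By equivariance, we take $R=I$ in the next step.

*Step 5: factors.* Let $\epsilon_t=n_t^{-1/2}\|\widetilde\Lambda_t-\Lambda_t\|_F$, so that $\sum_tn_t\epsilon_t^2\prec\delta^2|\mathcal O|$. We have

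$$\widetilde F_t-F_t=(\widetilde\Lambda_t'\widetilde\Lambda_t+\tau n_tI)^{-1}\{\widetilde\Lambda_t'(\Lambda_t-\widetilde\Lambda_t)F_t+\widetilde\Lambda_t'\xi_t-\tau n_tF_t\}.$$

The last of the three terms has norm at most $\|F_t\|$. If $\epsilon_t\le\sqrt\gamma/2$, its norm is at most $4\tau\gamma^{-1}\|F_t\|$. Hence

$$\|\widetilde F_t-F_t\|\le\Big(\frac{\epsilon_t}{\sqrt\tau}+\frac{4\tau}\gamma+\frac{2\epsilon_t}{\sqrt\gamma}\Big)\|F_t\|+\frac{\|\widetilde\Lambda_t'\xi_t\|}{\tau n_t}.$$

By Lemma B.1(iii),

$$\sum_tn_t^{-1}\|\widetilde\Lambda_t'\xi_t\|^2=\|\Xi'D^{1/2}\widetilde\Lambda\|_F^2\prec|\mathcal O|/d .$$

The weighted mean squared error of the factors is therefore $O_\prec(\delta^2/\tau+\tau^2+\tau^{-2}d^{-1})=O_\prec(d^{-1/9})$. The bound on $\mathcal E(\widetilde\chi-\chi)$ follows because its weights have product form. ∎

### A.4 Proof of Proposition 4

Under Assumption 4, $\gamma m\le d\le m$. Lemma B.1(i) gives

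$$J_t^{-1}\prec n^{-1},\qquad H_i=T_i\{I+O_\prec(m^{-1/2})\},\qquad a_i,\ b_t,\ c_i\prec m^{-1/2}.$$

Now condition on the factors. Let $\theta_i,\theta_t\prec1$ be coefficients that depend only on the factors. Lemma B.1(i)–(ii) shows that each of

$$\frac1n\sum_i\theta_ia_i,\quad \frac1n\sum_i\theta_ia_i\xi_{it},\quad \frac1n\sum_i\theta_ic_i\xi_{it},\quad \frac1T\sum_t\theta_tb_t,\quad \frac1T\sum_t\theta_tb_t\xi_{it} \tag{4}$$

is $O_\prec(m^{-1})$. By Lemma B.1(iii), the matrix $(o_{it}\xi_{it})$ has norm $O_\prec(\sqrt{nT/m})$. So, for arbitrary and possibly data-dependent $p_i$ and $p_t$,

$$\operatorname{rms}_t\Big(\frac1n\sum_io_{it}p_i\xi_{it}\Big)\prec\frac{\operatorname{rms}(p)}{\sqrt m},\qquad \operatorname{rms}_i\Big(\frac1T\sum_to_{it}p_t\xi_{it}\Big)\prec\frac{\operatorname{rms}(p)}{\sqrt m}. \tag{5}$$

We use polynomially many bounds on the data, and none involves an iterate. On the event where they all hold, the rest of the proof is deterministic. This gives the uniformity in $k$.

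*Step 1: the linearized iteration.* Define the $n\times n$ matrix

$$\mathcal K_{ij}=T_i^{-1}\sum_to_{it}o_{jt}w_j\lambda_i'J_t^{-1}\lambda_j .$$

It is self-adjoint and positive semidefinite for the inner product $\langle u,v\rangle_*=(nT)^{-1}\sum_iT_iw_iu_iv_i$, and $\mathcal K\Lambda=\Lambda$. Moreover,

$$\langle v,(I-\mathcal K)v\rangle_*=\frac1{nT}\sum_t\min_\beta\sum_io_{it}w_i(v_i-\lambda_i'\beta)^2\ge\kappa\min_\beta\|v-\Lambda\beta\|_*^2,$$

where $\kappa=\gamma/(KK_2)$. The inequality uses Assumption 3(b) and $K_2^{-1}\le w_i\le K$. Thus $\mathcal K$ preserves the orthogonal complement of the columns of $\Lambda$, and contracts it by the factor $1-\kappa$. We apply $\mathcal K$ and $\|\cdot\|_*$ to $n\times r$ matrices column by column, adding the squared norms. The norms $\|\cdot\|_*$ and $\operatorname{rms}$ agree up to powers of $\gamma$.

*Step 2: normalization.* The algorithm commutes with the change of basis

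$$(\Lambda,A,\Gamma^v)\mapsto(\Lambda R,\ R^{-1}AR,\ R^{-1}\Gamma^vR^{-1\prime}),$$

so we may change basis after every iteration. Let $\varpi(Y)$ be the $r\times r$ coefficient of the $\langle\cdot,\cdot\rangle_*$-projection of $Y$ on $\Lambda$. Then $\varpi(Y)\prec\operatorname{rms}(Y)$.

Consider any current parameter value of the form

$$\check\lambda_i=\lambda_i+a_i+u_i,\qquad \check\sigma_i^2=\sigma_i^2+c_i+e_i,\qquad \varpi(u)=0,$$

with $\|\check A\|\le2$ and $\|(\check\Gamma^v)^{-1}\|\le2K$. Put

$$\bar u=\|u\|_*,\qquad \bar e=\max_i|e_i|,\qquad \rho=m^{-1/2}+\bar u+\bar e,$$

and suppose that $\rho\le m^{-1/25}$.

*Step 3: the E-step.* Let $\check w_i=\check\sigma_i^{-2}$. Then

$$\check w_i=w_i-w_i^2(c_i+e_i)+O_\prec(\rho^2),\qquad \check J_t:=\sum_io_{it}\check w_i\check\lambda_i\check\lambda_i'=J_t+O_\prec(n\rho).$$

The WLS estimator $f_t$ at the current parameters satisfies

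$$f_t-F_t=\check J_t^{-1}\sum_io_{it}\check w_i\check\lambda_i\{\xi_{it}-(a_i+u_i)'F_t\}.$$

Expand $\check w_i\check\lambda_i$ around $w_i\lambda_i$. The resulting sum is $O_\prec(n\rho)$, so replacing $\check J_t$ by $J_t$ costs $O_\prec(\rho^2)$. The terms linear in $a_i$ or $c_i$ are $O_\prec(m^{-1})$ by (4). Products of two parameter errors are $O_\prec(\rho^2)$ by Cauchy–Schwarz. Therefore $f_t=F_t+b_t+\ell_t+q_t+O_\prec(\rho^2)$, where

$$\ell_t=-J_t^{-1}\sum_jo_{jt}w_j\lambda_ju_j'F_t,\qquad q_t=J_t^{-1}\sum_jo_{jt}(w_ju_j-w_j^2e_j\lambda_j)\xi_{jt}.$$

Here $\ell_t\prec\bar u$ and $q_t\prec\bar u+\bar e$, while $\operatorname{rms}(q)\prec\rho^2$ by (5).

Let $\mathbf J=\operatorname{diag}(\check J_t)$, and let $\Psi$ be the prior precision matrix of $(F_1,\dots,F_T)$ in the working model. It is block tridiagonal with bounded blocks. The smoothed factors are $(I+\mathbf J^{-1}\Psi)^{-1}f$, and their conditional covariance is $(\mathbf J+\Psi)^{-1}\preceq\mathbf J^{-1}$.

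The absolute row sums of $\mathbf J^{-1}\Psi$ are $O_\prec(n^{-1})$. So $F_{t|T}-f_t\prec n^{-1}$, and all blocks of the conditional covariance are $O_\prec(n^{-1})$. We obtain

$$F_{t|T}=F_t+b_t+h_t,\qquad h_t=\ell_t+q_t+O_\prec(\rho^2), \tag{6}$$

with $\max_t\|h_t\|\prec\bar u+\bar e+\rho^2$ and $\operatorname{rms}(h)\prec\bar u+\rho^2$.

*Step 4: the M-step.* Substitute $x_{it}=\lambda_i'F_{t|T}+\xi_{it}-\lambda_i'(b_t+h_t)$ in the update of the loadings. The matrix to be inverted is $H_i+O_\prec(T\rho)$. The terms linear in $b_t$ are $O_\prec(m^{-1})$ by (4). Hence $u_i^+:=\lambda_i^+-\lambda_i-a_i$ satisfies

$$u_i^+=H_i^{-1}\sum_to_{it}h_t\xi_{it}-H_i^{-1}\sum_to_{it}F_th_t'\lambda_i+O_\prec(\rho^2).$$

The first term is $O_\prec(\bar u+\rho^2)$ for every $i$, and its root mean square is $O_\prec(\rho^2)$ by (5). In the second term, $h_t-\ell_t$ contributes $O_\prec(\rho^2)$. The contribution of $\ell_t$ is

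$$\sum_j\Big\{H_i^{-1}\sum_to_{it}o_{jt}w_j(\lambda_i'J_t^{-1}\lambda_j)F_tF_t'\Big\}u_j .$$

By Lemma B.1(i) and Assumption 1(b), the matrix in braces equals $\mathcal K_{ij}I+O_\prec(n^{-1}m^{-1/2})$. Also $\mathcal K_{ij}\prec n^{-1}$. Therefore

$$\|u^+-\mathcal Ku\|_*\prec\rho^2,\qquad \max_i\|u_i^+\|\prec\bar u+\rho^2 . \tag{7}$$

The new residual is $\xi_{it}-\lambda_i'(b_t+h_t)-(a_i+u_i^+)'F_t+O_\prec(\rho^2)$. We square it and average over the observed dates, using (4), (6) and $T^{-1}\sum_to_{it}F_t\xi_{it}\prec m^{-1/2}$. This gives

$$e_i^+=(1-\omega_i)e_i+\omega_iO_\prec(\bar u+\rho^2). \tag{8}$$

By (6) and Lemma B.1(i), the new VAR parameters are within $O_\prec(\rho)$ of $\Gamma_1$ and $I-\Gamma_1\Gamma_1'$.

Since $\varpi(\mathcal Ku)=0$, (7) gives $\varpi(u^+)\prec\rho^2$. Change basis with

$$R=\varpi(\Lambda^+)^{-1}\varpi(\Lambda+a)=I+O_\prec(\rho^2).$$

This restores the condition $\varpi(u^+)=0$ and moves each $u_i^+$ by $O_\prec(\rho^2)$. So (7) and the bounds on the VAR parameters are preserved.

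*Step 5: iteration.* Let $\Phi=N^\varepsilon\gamma^{-C}$ dominate $\kappa^{-1}$ and all factors implicit in (7) and (8). For small $c_0$ and $\varepsilon$, we have $\Phi\le m^{1/200}$. Then

$$\bar u^+\le(1-\kappa)\bar u+\Phi\rho^2,\qquad \bar e^+\le\max_i\{(1-\omega_i)\bar e+\omega_i\Phi(\bar u+\rho^2)\}.$$

Let $z=\max\{\bar u,\bar e/(4\Phi)\}$. If $z\le m^{-1/20}$, then $\rho\le m^{-1/25}$ and $\rho^2\le2/m+50\Phi^2z^2$. Since $\omega_i\ge\kappa$ and $50\Phi^3z\le\kappa/2$ for large $N$,

$$z^+\le(1-\kappa/2)z+2\Phi/m . \tag{9}$$

In particular, the region $z\le m^{-1/20}$ is invariant.

By Proposition 3 and Assumption 4, $\operatorname{rms}(R'\widetilde F-F)\prec m^{-1/18}$. By Cauchy–Schwarz, $R'\lambda_i^{(0)}-\lambda_i$ and $\sigma_i^{2(0)}-\sigma_i^2$ are then $O_\prec(m^{-1/18})$ for all $i$. After a further change of basis of the form $I+O_\prec(m^{-1/18})$, the starting value satisfies the conditions of Step 2 and has $z\le m^{-1/20}$.

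By (9), $z\prec m^{-1}$ for all $k\ge2\kappa^{-1}\log m$. For these iterates, $\bar u,\bar e\prec m^{-1}$ and $\rho\prec m^{-1/2}$. One more application of (6) and (7) gives (a), and Step 4 gives (b). Part (c) follows from (a) and $a_i'b_t\prec m^{-1}$. ∎

### A.5 Proofs of Corollaries 1 and 2

Conditional on the factors, $\lambda_i'b_t+F_t'a_i=\sum_{j,s}\theta_{js}\xi_{js}$ with $\max|\theta_{js}|\prec m^{-1}$. The two sums that define $b_t$ and $a_i$ share at most the entry $(i,t)$. Hence, for a constant $c>0$,

$$V_{it}\ge K^{-1}\sum\theta_{js}^2\ge c\Big(\frac{\|\lambda_i\|^2}n+\frac{\|F_t\|^2}T\Big)-O_\prec(m^{-2}).$$

So $V_{it}^{-1}=O_p(m)$, and the remainder in Proposition 4(c) is negligible.

For $q\ge3$, the $q$th conditional cumulant of the linear term is at most $K_q\sum|\theta_{js}|^q$ in absolute value. After standardization, it is at most $KK_q(\max|\theta_{js}|/\sqrt{V_{it}})^{q-2}$, which tends to zero in probability. The method of moments gives the normal limit.

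In the uncorrelated case,

$$V_{it}=\lambda_i'J_t^{-1}\lambda_i+\sigma_i^2F_t'H_i^{-1}F_t+O_\prec(m^{-2}).$$

Since $\widehat V_{it}$ does not depend on the basis, Proposition 4(a) gives $\widehat V_{it}-V_{it}\prec m^{-3/2}$. This proves Corollary 1.

For Corollary 2, work in the basis $R_k$. At date $T$ the filter and the smoother coincide. So the filtered mean is $F_T+O_\prec(m^{-1/2})$, and its covariance is $O_\prec(n^{-1})$. Each parameter is within $O_\prec(m^{-1/2})$ of its target. The remaining $h$ filtering steps involve boundedly many observations, each $O_\prec(1)$, and invert only matrices that are bounded below by $(2K)^{-1}I$. Their output is therefore Lipschitz in these inputs, with constant $O_\prec(1)$. ∎

## Appendix B. A general lemma

**Lemma B.1.** *Let Assumptions 1 and 2 hold. Let the coefficients $\theta$ be deterministic and bounded by one. Let $Y_{it}$ denote either $\xi_{it}$ or $\xi_{it}^2-\mathbb E\xi_{it}^2$.*

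*(i) $F_t\prec1$ and $\xi_{it}\prec1$. For every deterministic index set $\mathcal A$ and for $h=0,1$,*
$$\sum_{(i,t)\in\mathcal A}\theta_{it}Y_{it}\prec|\mathcal A|^{1/2},\qquad \sum_{t\in\mathcal A}\theta_t\big(F_tF_{t-h}'-\mathbb E[F_tF_{t-h}']\big)\prec|\mathcal A|^{1/2}.$$

*(ii) For each $t$, $\sum_{i,s}\theta_{is}Y_{is}\xi_{it}\prec N$. The same holds with the roles of series and dates exchanged.*

*(iii) $\|\Xi\|\prec d^{-1/2}$.*

*(iv) $\|D^{-1/2}(S-W\circ\Lambda\Lambda')D^{-1/2}\|\prec d^{-1/2}$.*

**Proof.** We bound moments of arbitrary even order and apply Markov's inequality. Constants $C$ may depend on the order.

A joint cumulant of products is a sum, over indecomposable partitions, of products of cumulants of the factors (Brillinger, 1981, Theorem 2.3.2). Order the blocks of such a partition so that each shares an index with an earlier block, and sum them out in reverse order. This shows that the joint family $\{\xi_{it},\xi_{it}^2-\mathbb E\xi_{it}^2\}$ has summable cumulants of all orders. So does the family of centered entries of $F_tF_{t-h}'$. All variables below are centered, so only partitions without singletons contribute to moments.

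(i) All moments of $F_t$ and $\xi_{it}$ are bounded. In the $p$th moment of either sum, each block contributes at most $C|\mathcal A|$, and there are at most $p/2$ blocks.

(ii) The $p$th moment is a sum of expectations of products of $2p$ factors, $y_l=Y_{i_ls_l}$ and $z_l=\xi_{i_lt}$ for $l\le p$. Fix a partition of these factors. For a block $B$, let $k_B$ be its absolute cumulant, summed over the $s_l$ with $y_l\in B$ and over the $i_l$ for which both $y_l$ and $z_l$ lie in $B$.

Each remaining index $i_l$ occurs in exactly two of the functions $k_B$. By repeated use of Cauchy–Schwarz, the contribution of the partition is at most $\prod_B\|k_B\|_2$. There are three cases.

- If $B$ contains only $z$'s, then $\|k_B\|_\infty\le C$ and $\|k_B\|_1\le Cn$. So $\|k_B\|_2\le CN^{1/2}$.
- If $B$ contains only $y$'s, then $\|k_B\|_\infty\le CT$ and $\|k_B\|_1\le CnT$. So $\|k_B\|_2\le CN^{3/2}$.
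- If $B$ contains both, then $\|k_B\|_2\le\|k_B\|_1\le Cn\le CN$.

In each case the bound is at most $C$ times $N^{3/4}$ for every $y$ and $N^{1/4}$ for every $z$ in the block. The product is thus at most $CN^p$. The assumptions on $\xi$ are symmetric in series and dates, which gives the second claim.

(iii) The quantity $\mathbb E\operatorname{tr}(\Xi\Xi')^p$ is a sum over closed walks of length $2p$ in the observation graph that start at a series. Each walk is weighted by its probability under simple random walk, times the expectation of the product of the $\xi$'s on its edges.

Expand this expectation in cumulants and fix a partition of the steps. Take absolute values, drop the requirement that the walk be closed, and sum out the steps from last to first.

- If a step is not the earliest of its block, bound its transition probability by $1/d$ and sum the cumulant over all possible entries for that step.
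- If it is the earliest, the cumulant has already been summed over its other arguments and is at most $C$. The transition probabilities then sum to one.

At least $p$ steps are of the first kind. Hence $\mathbb E\|\Xi\|^{2p}\le Cnd^{-p}$.

(iv) Let $X_{it}=o_{it}\chi_{it}/\sqrt{T_in_t}$, so that $D^{-1/2}SD^{-1/2}=(X+\Xi)(X+\Xi)'$. Since $s_1=1$, we have $\|X\|\le\max|\chi_{it}|\prec1$. By (iii), it suffices to bound

$$XX'-D^{-1/2}(W\circ\Lambda\Lambda')D^{-1/2}=D^{-1/2}\sum_tn_t^{-1}\Lambda_t(F_tF_t'-I)\Lambda_t'D^{-1/2}.$$

The mean of this matrix has norm at most $K^3d^{-1/2}$, by Assumption 1 and $\|D^{-1/2}WD^{-1/2}\|\le1$.

For the centered part, the trace of the $2p$th power is a sum over closed walks of length $4p$, again weighted by their random-walk probabilities. Each of the $2p$ visits to a date $t$ carries a factor $\lambda_i'(F_tF_t'-\mathbb E[F_tF_t'])\lambda_j$. Bound the loadings by $K$, attach the cumulants to the steps that enter a date, and sum as in (iii). The result is again at most $Cnd^{-p}$. ∎
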